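# Finite simple groups whose order is a perfect power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the order of a finite simple group is a perfect power only for the groups $\mathrm{PSp}_4(p)$ of Newman, Shanks and Williams, where $p$ is a prime for which $p^2+1$ is twice a square. Outside the family $\mathrm{PSp}_4(q)$, each square class contains the orders of only finitely many simple groups.

## 1. Introduction

### 1a. Simple groups of square order

The first few non-abelian simple groups have orders $60, 168, 360, 504$ and $660$, and one has to go a long way down the list to meet a square. Squares do occur, though. For an odd prime power $q$, the simple group $\mathrm{PSp}_4(q)$ has order
$$q^4(q^2-1)^2\cdot\frac{q^2+1}{2},$$
so the identity $7^2+1=2\cdot5^2$ gives $|\mathrm{PSp}_4(7)|=11760^2$.

Newman, Shanks and Williams [10] studied this construction in 1980. The primes $p$ for which $p^2+1$ is twice a square,
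$$7,\ 41,\ 239,\ 9369319,\ \dots,$$
are now called *NSW primes*. Are there any other simple groups of square order? To our knowledge this has not been settled, and we will show that there are none.

**Theorem 1.** *A finite simple group has square order if and only if it is isomorphic to $\mathrm{PSp}_4(p)$ for an NSW prime $p$.*

### 1b. Higher powers, and other square classes

For higher powers there are no examples at all.

**Theorem 2.** *The order of a finite simple group is never a $k$th power with $k\ge3$.*

Together these give:

**Corollary 1.** *Let $G$ be a finite simple group, and let $|G|=p_1^{a_1}\cdots p_t^{a_t}$ be the prime factorization of its order. Then $\gcd(a_1,\dots,a_t)=1$, unless $G\cong\mathrm{PSp}_4(p)$ for an NSW prime $p$, when the gcd is $2$.*

We write $\square$ for the square of a non-zero integer. The groups $\mathrm{PSp}_4(q)$ keep their special role when we ask for a fixed multiple of a square.

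**Theorem 3.** *Fix a squarefree integer $D\ge1$. Apart from groups $\mathrm{PSp}_4(q)$, only finitely many finite simple groups have order $D\square$, and their orders can be effectively bounded in terms of $D$.*

### 1c. Primitive prime factors and Jacobi symbols

A prime $r$ is a *primitive prime factor* of $x^d-1$ if $x$ has order $d$ modulo $r$. Artin [1] used such primes to decide when two of the simple groups then known have the same order.

For our question it is not enough that a primitive prime factor exists, since its exponent matters. Granville [4] showed that products of terms of certain Lucas sequences are not squares by proving that the primitive part of the largest term is not a square. We apply this principle to the order formulas of the simple groups. Here we have some freedom in the choice of $d$, and can always take it to be of the form $2^k$ or $3\cdot2^k$. For these values the primitive parts are governed by classical Diophantine equations.

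To show that $q$ must be prime in Theorem 1 we use Terjanian's method [13], in which the Jacobi symbol of two terms of a recurrence is found by running the Euclidean algorithm on their indices. Rotkiewicz [11] evaluated such symbols in much greater generality. The auxiliary equations of section 4 are of a classical kind, and we claim no novelty for them.

### 1d. An outline of the proofs

We use the classification of finite simple groups. The alternating and sporadic groups give no trouble. The order of a group of Lie type is, up to a small denominator, a power of $q$ times a product of cyclotomic values $\Phi_m(\pm q)$.

In section 2 we locate factors $\Phi_d$ which occur exactly once in this product. If $|G|$ is an $\ell$th power, then so is the primitive part of each such factor. In section 3 we see that this is impossible for $d=8,12,16,24,\dots$, and very restrictive for $d=3,4,6$.

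Only families of small rank then remain. Two of them, $\mathrm{PSp}_4$ and $\mathrm{PSL}_4^\pm$, need a closer study of the equation $q^2+1=2y^2$, which we make in section 4. Theorems 1 and 2 are proved in section 5, and Theorem 3 in section 6.

## 2. The orders of the simple groups

### 2a. Cyclic, alternating and sporadic groups

In each of these groups some prime divides the order exactly once, so the order is not a perfect power.

This is clear for groups of prime order. For $A_n$ with $n\ge5$, Bertrand's postulate gives an odd prime in $(n/2,n]$, and this divides $n!/2$ exactly once. For the 26 sporadic groups and the Tits group, the largest prime factor of the order occurs to the first power [3].

### 2b. Groups of Lie type

Every other finite simple group appears in the following table [3], in which $q$ is a prime power. We write $\mathrm{PSL}_n^+=\mathrm{PSL}_n$, $\mathrm{PSL}_n^-=\mathrm{PSU}_n$, $E_6^+=E_6$ and $E_6^-={}^2E_6$. We put $x=-q$ for $\mathrm{PSL}_n^-$ and $E_6^-$, and $x=q$ in all other cases.

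| $G$ | Order |
|---|---|
| $\mathrm{PSL}_n^\pm(q)$, $n\ge2$ | $q^{n(n-1)/2}\prod_{i=2}^n\lvert x^i-1\rvert\,/\,(n,x-1)$ |
| $\mathrm{PSp}_{2n}(q)$, $\Omega_{2n+1}(q)$, $n\ge2$ | $q^{n^2}\prod_{i=1}^n(q^{2i}-1)\,/\,(2,q-1)$ |
| $\mathrm P\Omega^\pm_{2n}(q)$, $n\ge4$ | $q^{n(n-1)}(q^n\mp1)\prod_{i=1}^{n-1}(q^{2i}-1)\,/\,(4,q^n\mp1)$ |
| $G_2(q)$ | $q^6(q^2-1)(q^6-1)$ |
| $F_4(q)$ | $q^{24}\prod_{i=2,6,8,12}(q^i-1)$ |
| $E_6^\pm(q)$ | $q^{36}\prod_{i=2,5,6,8,9,12}\lvert x^i-1\rvert\,/\,(3,x-1)$ |
| $E_7(q)$ | $q^{63}\prod_{i=2,6,8,10,12,14,18}(q^i-1)\,/\,(2,q-1)$ |
| $E_8(q)$ | $q^{120}\prod_{i=2,8,12,14,18,20,24,30}(q^i-1)$ |
| ${}^3D_4(q)$ | $q^{12}(q^2-1)(q^6-1)(q^8+q^4+1)$ |
| ${}^2B_2(q)$, $q=2^{2k+1}$ | $q^2(q-1)(q^2+1)$ |
| ${}^2G_2(q)$, $q=3^{2k+1}$ | $q^3(q-1)(q^3+1)$ |
| ${}^2F_4(q)$, $q=2^{2k+1}$ | $q^{12}(q-1)(q^3+1)(q^4-1)(q^6+1)$ |

The groups in the first three rows are the *classical* groups. Factoring each entry into cyclotomic polynomials gives
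$$|G|=\frac{q^N}{\delta}\prod_{m\ge1}|\Phi_m(x)|^{e_m},\tag{1}$$
where every prime factor of the denominator $\delta$ divides $q^2-1$. The $\Phi_m(x)$ and $\delta$ are coprime to $q$. Therefore
$$\text{if $|G|$ is an $\ell$th power, then so is $q^N$.}\tag{2}$$

For $d\ge3$, the *primitive part* $\Phi_d^*(x)$ is the largest divisor of $\Phi_d(x)$ composed of primitive prime factors of $x^d-1$. We call $d\ge3$ a *test index* for $G$ if $e_d=1$, and $e_m=0$ for all $m\ge5d$.

**Lemma 1.** *Let $d$ be a test index for $G$. Then each prime factor of $\Phi_d^*(x)$ is $\equiv1\pmod d$, and has the same exponent in $|G|$ as in $\Phi_d^*(x)$. In particular, if $|G|$ is an $\ell$th power then so is $\Phi_d^*(x)$.*

*Proof.* Let $r$ be such a prime. Since $x$ has order $d\ge3$ modulo $r$, we have $r\equiv1\pmod d$, so $r\ge5$. Also $r\nmid q(q^2-1)$, so $r\nmid q\delta$.

It is a standard property of cyclotomic polynomials that $r$ divides $\Phi_m(x)$ only if $m=dr^j$ for some $j\ge0$. When $j\ge1$ we have $m\ge5d$, and so $e_m=0$. Thus $\Phi_d(x)$ is the only factor in (1) divisible by $r$, and it occurs once. ∎

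Let
$$\mathcal D=\{2^k:k\ge3\}\cup\{3\cdot2^k:k\ge2\}=\{8,12,16,24,32,48,\dots\}.$$

**Lemma 2.** *The following groups have the test indices shown.*

| Case | $G$ | Test indices |
|---|---|---|
| (a) | $\mathrm{PSL}_2(q)$ | none |
| (b) | $\mathrm{PSL}_3^\pm(q)$ | $3$ |
| (c) | $\mathrm{PSL}_4^\pm(q)$, $\mathrm{PSL}_5^\pm(q)$ | $3,\ 4$ |
| (d) | $\mathrm{PSL}_6^\pm(q)$, $\mathrm{PSL}_7^\pm(q)$, $\mathrm{PSp}_6(q)$, $\Omega_7(q)$ | $4$ |
| (e) | $G_2(q)$, $\mathrm P\Omega_8^+(q)$ | $3,\ 6$ |
| (f) | ${}^2G_2(q)$ | $6$ |
| (g) | ${}^2B_2(q)$ | $4$ |
| (h) | $\mathrm{PSp}_4(q)\cong\Omega_5(q)$ | $4$ |

*Every other group in the table of orders has a test index $d\in\mathcal D$. For a classical group one can take $d>n/2$.*

*Proof.* For $\mathrm{PSL}_n^\pm(q)$ we have $e_m=\lfloor n/m\rfloor$ when $m\ge2$. So every $d\ge3$ in $(n/2,n]$ is a test index. This interval contains a power of $2$, which is at least $8$ when $n\ge8$.

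For $\mathrm{PSp}_{2n}(q)$ and $\Omega_{2n+1}(q)$, the power of $2$ in $(n,2n]$ is a test index. It equals $4$ for $n=2,3$, and is at least $8$ otherwise.

For $\mathrm P\Omega^\pm_{2n}(q)$, an even $d$ with $n<d\le2n-2$ divides exactly one of $2,4,\dots,2n-2$ and does not divide $2n$. It is therefore a test index. If $n\ge5$, the least element of $\mathcal D$ exceeding $n$ lies in this range: it is $8$ for $n\le7$, and at most $3n/2$ for $n\ge8$. For $\mathrm P\Omega_8^-(q)$ the factor $q^4+1$ gives the test index $8$.

The rest can be read from the table of orders. The index $24$ serves for $E_8$, and $12$ serves for $F_4$, $E_6^\pm$, $E_7$, ${}^3D_4$ and ${}^2F_4$. In cases (e), (f) and (g) the indices come from the factors $q^6-1$, $q^3+1$ and $q^2+1$, respectively. ∎

## 3. Primitive parts that are perfect powers

We quote the following known results.

**Proposition 1.** *Let $X,Y$ be integers with $|X|\ge2$, and let $\ell$ be an odd prime.*

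(i) (Fermat and Euler; see [8, Chapter 4]) *$X^4+1\ne2Y^2$ and $X^4-1\ne2Y^2$.*

(ii) (Lebesgue [5]) *$X^2+1\ne Y^\ell$.*

(iii) (Størmer [12]) *$X^2+1\ne2Y^\ell$.*

(iv) (Nagell [9], Ljunggren [6]) *If $X^2+X+1=Y^\ell$, then $\ell=3$ and $X=18$ or $-19$.*

(v) (Nagell [9]) *If $X^2+X+1=3Y^\ell$, then $X=-2$.*

Only (i) is needed for Theorem 1. We also use that, for $|X|\ge2$, each of $X^2+1$ and $X^2+X+1$ lies strictly between two consecutive squares.

**Lemma 3.** *Let $x=\pm q$ with $q$ a prime power, and let $\ell$ be any prime.*

(i) *If $d\in\mathcal D$, then $\Phi_d^*(x)$ is not an $\ell$th power.*

(ii) *If $\Phi_4^*(x)$ is an $\ell$th power, then $\ell=2$ and $q^2+1=2\square$. In this case $q$ is odd and is not a square.*

(iii) *If $\Phi_3^*(x)$ is an $\ell$th power, then one of the following holds:*

- *$x=-2$;*
- *$x=-19$ and $\ell=3$;*
- *$\ell=2$, $x\equiv1\pmod3$ and $x^2+x+1=3\square$.*

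*Moreover $\Phi_6^*(x)=\Phi_3^*(-x)$.*

*Proof.* A non-primitive prime factor of $\Phi_d(x)$ divides $d$, so only the primes $2$ and $3$ need attention. For any integer $X$, the number $X^2+1$ is not divisible by $4$. The number $X^2+X+1$ is odd, is not divisible by $9$, and is divisible by $3$ exactly when $X\equiv1\pmod3$. Hence
$$\Phi_{2^k}^*(x)=\frac{x^{2^{k-1}}+1}{(2,x-1)}\quad(k\ge2),\qquad \Phi_3^*(x)=\Phi_6^*(-x)=\frac{x^2+x+1}{(3,x-1)}.$$

Part (iii) now follows from Proposition 1(iv) and (v), since $18$ is not a prime power.

Next let $d=2^k\ge4$ and put $X=q^{d/4}$. If $\Phi_d^*(x)$ is an $\ell$th power, then Proposition 1(ii) and (iii) force $\ell=2$ and $X^2+1=2\square$. So $X$ is odd, and it is not a square by Proposition 1(i). This proves (ii). It also proves (i) for powers of $2$, because $X$ is a square when $d\ge8$.

Finally let $d=3\cdot2^k\ge12$ and put $X=-q^{d/6}$, so that $\Phi_d(x)=X^2+X+1$. Since $-X$ is a square, we have $X\not\equiv1\pmod3$ and $X\ne18,-19$. Thus $\Phi_d^*(x)=X^2+X+1$, and this is not an $\ell$th power by Proposition 1(iv) and the remark following it. ∎

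## 4. The equation $q^2+1=2y^2$

### 4a. Evaluation of a Jacobi symbol

Fix an odd integer $u>1$ and put $X=u^2$. For odd $n\ge1$ define
$$s_n=\frac{X^n+1}{X+1}=1-X+X^2-\dots+X^{n-1}.$$
These are positive integers coprime to $X$. As $X\equiv1\pmod4$, we have
$$s_n\equiv1\pmod4\qquad\text{and}\qquad s_n\equiv n\pmod{X+1}.\tag{3}$$

**Lemma 4.** *If $k$ and $m$ are coprime odd positive integers, then the Jacobi symbol $(s_k/s_m)$ equals $1$.*

*Proof.* We use induction on $k+m$. The result is clear if $k=1$ or $m=1$. By (3) and quadratic reciprocity the symbol is symmetric in $k$ and $m$, so we may assume that $k>m>1$. Direct calculation gives
$$\begin{aligned}s_k-X^{2m}s_{k-2m}&=(1-X^m)\,s_m&&\text{if }k>2m,\\ s_k+X^{k-m}s_{2m-k}&=(1+X^{k-m})\,s_m&&\text{if }m<k<2m.\end{aligned}$$
Now $(X/s_m)=1$ since $X$ is a square, and $(-1/s_m)=1$ by (3). In both cases, then, $(s_k/s_m)=(s_{k'}/s_m)$ with $k'=|k-2m|$. As $k'$ is odd, coprime to $m$ and smaller than $k$, the induction hypothesis applies. ∎

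**Proposition 2.** *If $q>1$ and $q^2+1=2\square$, then $q$ is not a perfect power.*

*Proof.* The integer $q$ is odd, and is not a square by Proposition 1(i). So suppose that $q=u^r$ with $r$ an odd prime. In the notation above,
$$\frac{X+1}{2}\cdot s_r=\square.$$
By (3) the gcd of the two factors divides $r$. Hence either $s_r=\square$, or $s_r=r\square$ with $r\mid X+1$.

In the second case, choose an odd $k>0$ which is a quadratic non-residue modulo $r$. Lemma 4 and (3) then give
$$1=\left(\frac{s_k}{s_r}\right)=\left(\frac{s_k}{r}\right)=\left(\frac kr\right)=-1,$$
a contradiction.

The first case is covered by a theorem of Ljunggren [7], but there is a short direct argument. If $s_r=b^2$, then $(u^r)^2-(u^2+1)b^2=-1$. The least positive solution of this Pell equation is $(u,1)$. So $u^r+b\sqrt{u^2+1}=(u+\sqrt{u^2+1})^m$ for some odd $m$, and
$$u^r=\sum_{j\text{ odd}}\binom mj u^j(u^2+1)^{(m-j)/2}.\tag{4}$$

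Let $v$ be the valuation at any prime dividing $u$. The term $j=1$ has valuation $v(m)+v(u)$. Since $\binom mj=\frac mj\binom{m-1}{j-1}$, each term with $j\ge3$ has valuation at least
$$v(m)-v(j)+jv(u)>v(m)+v(u).$$
Therefore $v(m)=(r-1)v(u)$. It follows that $u^{r-1}$ divides $m$, so that $m\ge3^{r-1}>r$. But the term $j=m$ of (4) shows that $u^r\ge u^m$, a contradiction. ∎

### 4b. A pair of simultaneous equations

**Lemma 5.** *No integer $x\equiv1\pmod4$ satisfies both $x^2+1=2\square$ and $|x-1|=6\square$.*

*Proof.* Write $x^2+1=2y^2$ with $y>0$, and note that $x\ne\pm1$. The consecutive integers $|x-1|/2$ and $|x+1|/2$ are the legs of a primitive right triangle with hypotenuse $y$, and the first of them is even. So there are coprime positive integers $m$ (even) and $n$ (odd) with
$$|x-1|=4mn\qquad\text{and}\qquad|m^2-n^2|-2mn=\pm1.$$

Hence $n^2+2\epsilon mn-m^2=\pm1$ for some $\epsilon=\pm1$. Reducing modulo $4$ shows that the right side is $+1$. This equation may be written in the two forms
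$$(n+\epsilon m)^2-2m^2=1\qquad\text{and}\qquad(m-\epsilon n)^2-2n^2=-1.$$

The second form shows that $3\nmid n$. Since $n$ is coprime to $6m$ and $4mn=6\square$, we deduce that $m=6t^2$ for some $t\ge1$. With $Z=|n+\epsilon m|$, the first form becomes
$$\frac{Z-1}{2}\cdot\frac{Z+1}{2}=18t^4.$$
These two consecutive integers are therefore, in some order, either $a^4$ and $18b^4$, or $2a^4$ and $9b^4$, with $a,b\ge1$. Fixing the signs modulo $3$, we obtain
$$a^4-18b^4=1\qquad\text{or}\qquad9b^4-2a^4=1.$$
The first equation says that $a^4-1=2(3b^2)^2$, contrary to Proposition 1(i). The second has no solution modulo $5$. ∎

## 5. Proofs of Theorems 1 and 2

Suppose that $G$ is simple and that $|G|$ is an $\ell$th power, with $\ell$ prime. By section 2a, $G$ is of Lie type. By Lemmas 1 and 3(i), it has no test index in $\mathcal D$. So $G$ falls under one of the cases (a)–(h) of Lemma 2. In each case Lemma 1 allows us to apply Lemma 3 to the listed test indices.

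**(a)** Here $N=1$, so $q$ is an $\ell$th power by (2). Hence so is $(q^2-1)/(2,q-1)$.

If $q$ is even, this number is the product of the coprime factors $q-1$ and $q+1$. If $q$ is odd, it is the product of the coprime factors $(q\mp1)/2$ and $q\pm1$, where the sign is chosen to make the first factor odd. Either way, one of $q\pm1$ is an $\ell$th power. But two positive $\ell$th powers cannot differ by $1$.

**(b)** Here
$$|G|=q^3(x-1)^2\,|x+1|\,\Phi_3^*(x),$$
and Lemma 3(iii) leaves three possibilities.

- If $x=-2$, then $G=\mathrm{PSU}_3(2)$, which is not simple.
- If $x=-19$ and $\ell=3$, then $|G|=19^3\cdot20^2\cdot18\cdot7^3$, which is not a cube.
- If $\ell=2$, then $q$ is a square by (2). So $|x+1|=q\pm1$ is also a square, which is impossible.

**(c)** Lemma 3(ii) shows that $\ell=2$, that $x$ is odd, and that $x^2+1=2\square$. Lemma 3(iii) then gives $x^2+x+1=3\square$. Reducing this modulo $4$, we find that $x\equiv1\pmod4$.

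For $n=4$ we therefore have $\delta=4$, and
$$|G|=\tfrac14\,q^6\,|x-1|^3(x+1)^2(x^2+x+1)(x^2+1).$$
This is a square only if $|x-1|=6\square$, which Lemma 5 excludes.

For $n=5$ we have
$$|G|=\delta^{-1}q^{10}(x-1)^4(x+1)^2(x^2+1)\,\Phi_3(x)\Phi_5(x).$$
The numbers $\delta$, $q$, $\Phi_3(x)$ and $\Phi_5(x)$ are odd, and $x^2+1\equiv2\pmod4$. So $2$ divides $|G|$ to an odd power, a contradiction.

**(d)** Lemma 3(ii) shows that $\ell=2$ and that $q$ is not a square. But $N$ is $15$, $21$ or $9$, so this contradicts (2).

**(e)** Both $\Phi_3^*(q)$ and $\Phi_3^*(-q)$ are $\ell$th powers. Lemma 3(iii), applied to the first, gives $\ell=2$ and $q\equiv1\pmod3$. Applied to the second, it then gives $-q\equiv1\pmod3$, a contradiction.

**(f)** Here $\Phi_3^*(-q)$ is an $\ell$th power. As $q$ is a power of $3$, none of the alternatives in Lemma 3(iii) can hold.

**(g)** Here $q$ is even, contrary to Lemma 3(ii).

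**(h)** Lemma 3(ii) gives $\ell=2$ and $q^2+1=2\square$. By Proposition 2, the prime power $q$ is a prime.

We have shown that $\ell=2$, and that $G\cong\mathrm{PSp}_4(p)$ for a prime $p$ with $p^2+1=2y^2$. Conversely, such a group is simple and has order $\big(p^2(p^2-1)y\big)^2$. This proves Theorem 1.

For Theorem 2 it remains only to rule out fourth powers. The integer $y$ is odd and divides $p^2+1$, so it is coprime to $p^2-1$. Since $p^2-1$ is not a square, neither is $p^2(p^2-1)y$. ∎

## 6. Other square classes

*Proof of Theorem 3.* Suppose that $|G|=D\square$. Every prime that divides $|G|$ to an odd power is then at most $D$. So a cyclic $G$ has order $D$, and if $G=A_n$ then $n<2D$ by section 2a. We may therefore assume that $G$ is of Lie type.

Let $G$ be a classical group not in cases (a)–(h). By Lemma 2 it has a test index $d\in\mathcal D$ with $d>n/2$. By Lemmas 3(i) and 1, some prime $r\equiv1\pmod d$ divides $|G|$ to an odd power. Thus $n<2d<2D$. This leaves finitely many families, each with finitely many values of $\delta$, and we must bound $q$ in each of them.

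Fix a family and a value of $\delta$. Let $\nu\in\{0,1\}$ have the same parity as $N$, and put
$$F(T)=T^{\nu}\prod_{e_m\text{ odd}}\Phi_m(T).$$
This polynomial has distinct roots, and (1) gives $\pm D\delta F(x)=\square$. Outside case (h), its degree is at least $3$:

- A test index in $\mathcal D$ contributes degree at least $4$, as do the two test indices in cases (c) and (e).
- In cases (b), (d) and (f), the test index contributes degree $2$, and $N$ is odd.
- In case (a) we have $F=T(T^2-1)$, and in case (g) we have $F=(T-1)(T^2+1)$.

Baker [2] proved that if $f\in\mathbb Z[T]$ has at least three simple roots, then the integer solutions of $Y^2=f(X)$ are effectively bounded. Taking $f=\pm D\delta F$ bounds $q=|x|$, as required. ∎

## 7. Open problems

By Theorem 1, there are infinitely many simple groups of square order exactly when there are infinitely many NSW primes. This asks for infinitely many primes in the recurrence $1,7,41,239,1393,\dots$, and seems as hard as the corresponding question for Mersenne numbers.

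One would also like to treat almost simple groups. When $q=p^f$, field automorphisms multiply the order by a divisor of $f$, which may change the exponent of a prime supplied by Lemma 1. A primitive prime factor of $p^{df}-1$ exceeds $f$, and so is not affected. To use it, however, one needs a version of Lemma 3 for indices with arbitrary prime factors, and the equations of Proposition 1 do not provide this.
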